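\documentclass[pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\qed}{\hfill$\square$}
\begin{document}

\title{Coordination number and density of frictional bead packings\\ after a pressure cycle: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of Hertz--Mindlin bead packings show that a cycle of isotropic pressure almost restores the solid fraction $\Phi$, but destroys many contacts in well coordinated samples. We study this behavior analytically, for the same contact law and small displacements. We prove that, if the gaps are generic and the pressure steps carry arbitrarily small random errors, a deep enough decompression almost surely leaves no redundant constraint among the closed and sticking contacts. Whatever the initial coordination, peak pressure and friction coefficient, the backbone coordination number then obeys $z^*(3-2x)\le12$, where $x$ is the fraction of contacts that slid or were recompressed on the way. If the normalized forces converge, $x$ can be taken as the fraction of fully mobilized contacts, and $z^*\le4$ for infinite friction. In two dimensions the result is the missing half of the generalized isostaticity relation. We also bound the residual change of $\Phi$ from both sides for packings assembled without friction. Finally, a whole cycle is solved in closed form for two packings of equal beads, whose coordination numbers drop from 10 to 8 and from 6 to 4 although no contact slides.
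\end{abstract}

\maketitle

\section{Introduction}

Soil mechanics usually records the loading history of a granular material through its density~\cite{Wood}, whereas studies of jamming relate its rigidity to its coordination number~\cite{vH}. Agnolin and Roux~\cite{AR2} found that these two variables respond very differently to a cycle of isotropic pressure. They simulated beads with friction coefficient $\mu=0.3$, compressed up to 100~MPa and then unloaded. In their dense samples $\Phi$ came back to within $2\times10^{-4}$ of its initial value. Yet in samples assembled without friction (their type A), the coordination number $z^*$ of the force-carrying backbone fell from about 6 to about 4.8. The assumption of homogeneous expansion failed to reproduce this drop, and no other predictive scheme was available. Later work on such cycles has also relied on simulations, either directly~\cite{Kh} or to calibrate a kinetic equation~\cite{Sa}.

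The present paper asks what can be proved about the state left by a decompression. Counting arguments give $z^*\le6$ for generic rigid spheres~\cite{Mou,Roux} and $z^*\ge4$ with friction. Following suggestions by Silbert \emph{et al.}~\cite{Sil} and Bouchaud~\cite{Bou}, Shundyak \emph{et al.}~\cite{Shu} included the contacts at the Coulomb limit in the count of force unknowns. In two dimensions, with $n_m$ such contacts per grain, this gives
\be
z^*\ge3+n_m. \label{eq:shu}
\ee
They observed that gently prepared packings approach equality as the pressure $P$ vanishes, a property known as generalized isostaticity~\cite{Shu,Hen}. Likewise, spheres assembled with infinite friction have $z^*$ close to 4~\cite{ZM,AR1}. These counts say how few contacts a frictional packing may have. To our knowledge, no derivation shows that it must get rid of the others.

We derive such an upper bound for decompression. The mechanism is that sticking contacts store residual stresses which do not decrease with $P$. That the memory of a frictional system resides in its permanently stuck points is known from shakedown theory~\cite{Bar}. The new step is to show that this memory is almost surely incompatible with a vanishing pressure, unless the constraints are independent. The proof does not require a unique response, which frictional packings may lack~\cite{Kuhn}. We then explain why the density barely registers the loss of contacts, and compute a complete cycle in two examples.

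\section{Model material, notation}

\subsection{Small displacements and stress control}

We consider $n$ beads of diameter $a$ in a periodic cell of volume $\Omega$. The vector $u\in\mathbb R^{6n+3}$ collects their displacements and rotations and the three diagonal strains of the cell. We use the approximation of small displacements~\cite{Roux}: contact normals are fixed and branch lengths equal $a$. A fixed list contains the $L$ pairs $c$ that may touch. Each pair joins two distinct beads, and no two pairs join the same beads.

The normal approach $\delta_c$ and the tangential relative displacement $w_c\in\mathbb R^2$ of a pair are linear in $u$. With $g_c$ the reference gap, the overlap is $h_c=\delta_c-g_c$, and the contact is \emph{closed} if $h_c>0$. The volumetric strain is $\epsilon=\Delta\Phi/\Phi$. Normal forces $N_c$ and tangential forces $T_c$ balance the pressure $P$ if
\be
\sum_c\left[N_c\,\delta_c(u')+T_c\cdot w_c(u')\right]=P\,\Omega\,\epsilon(u')
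\label{eq:vw}
\ee
for all $u'$. Taking a uniform contraction for $u'$ gives
\be
P=\frac{a}{3\Omega}\sum_cN_c. \label{eq:P}
\ee
This formula defines $P$ when equilibrium is only approximate. For a set of contacts that involves $n^*$ beads, $z^*$ is twice the number of contacts divided by $n^*$.

\subsection{Contact model}

We adopt the law of Ref.~\cite{AR2}. The normal force is $N=E_0h_+^{3/2}$, where $h_+=\max(h,0)$, $E_0=\tilde E\sqrt a/3$ and $\tilde E=E/(1-\nu^2)$. The tangential stiffness is $K_T=\alpha_T\,dN/dh$, with $\alpha_T=(2-2\nu)/(2-\nu)$. The reduced stiffness of the packing is $\kappa=(\tilde E/P)^{2/3}$.

Write $T=K_Ts$, with $s=0$ for an open pair. In a sticking contact, $dT=K_T\,dw$ while $h$ grows. While $h$ decreases, $T$ is also rescaled in proportion to $K_T$~\cite{EB}. Equivalently,
\be
ds=\begin{cases}dw, & dh\le0,\\ dw-s\,dh/(2h), & dh>0.\end{cases}
\label{eq:law}
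\ee
The Coulomb condition $|T|\le\mu N$ becomes
\be
|s|\le mh,\qquad m=\frac{2\mu}{3\alpha_T}. \label{eq:cou}
\ee
We call $p=w-s$ the \emph{offset} of the contact. It stays constant in a contact that unloads without sliding. Unless stated otherwise, $0<\mu<\infty$.

\subsection{Pressure steps and initial states}\label{sec:steps}

In Secs.~\ref{sec:res}--\ref{sec:large} a history is a sequence of configurations $u^0,u^1,\dots$, with pressures $P_0,P_1,\dots$. Steps may be of any size. In each step the contact law is integrated along a straight path, and the Coulomb condition is then enforced by projection.

Explicitly, let $h^-,s^-$ be the values before a step, and $\Delta w$ the increment of $w$. If $0<h\le h^-$, the trial value of $s$ is $\tilde s=s^-+\Delta w$. If $h>h^-_+$, Eq.~\eqref{eq:law} gives
\be
\begin{aligned}
\tilde s&=(h_+^-/h)^{1/2}s^-+B(h)\,\Delta w,\\
B(h)&=\frac23\,\frac{h^{3/2}-(h_+^-)^{3/2}}{h^{1/2}(h-h^-)}>0 .
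\end{aligned}
\label{eq:B}
\ee
The contact sticks, with $s=\tilde s$, if $|\tilde s|\le mh$. Otherwise it slides, with $s=mh\,\tilde s/|\tilde s|$.

We say that a contact is \emph{frozen} in a step if $0<h\le h^-$ and it sticks. Its offset is then unchanged. Any other contact closed at the end of the step is \emph{reset}: it has slid, or gained overlap.

We make two assumptions.

(H1) No beads touch at step 0. If the linear forms $\delta_c$ of a set of pairs are dependent, no displacement makes all their $h_c$ vanish.

(H2) Given the past, $u^k$ has a probability density. Alternatively, $u^k$ is any exact equilibrium under a load (forces of zero resultant, torques and cell stresses) that has a probability density given the past.

The second part of (H1) holds for almost every choice of the gaps. It is the usual assumption behind $z^*\le6$, and it excludes hyperstatic crystals. Any packing satisfies the first part after a slight expansion.

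Assumption (H2) says that each step is affected by some error. The error may be arbitrarily small, and may decrease arbitrarily fast with $k$. For instance, one may pick a generic point within a numerical tolerance, such as the force tolerance $10^{-4}Pa^2$ of Ref.~\cite{AR2}. No error is added directly to the offsets, so that frozen contacts keep theirs exactly.

\section{Analytical results}

We first identify the quantities conserved by frozen contacts (Sec.~\ref{sec:res}). They yield the bound on the coordination number (Secs.~\ref{sec:z} and~\ref{sec:large}). We then turn to the solid fraction (Sec.~\ref{sec:phi}) and to the solvable cycles (Sec.~\ref{sec:ex}).

\subsection{Residual stresses}\label{sec:res}

Given sets of pairs $\St\subset\K$, consider the linear forms $\delta_c$ for $c\in\K$, and the components of $w_c$ for $c\in\St$. We call them the constraints of $(\K,\St)$. A linear relation among them is a \emph{self-stress} $\sigma\neq0$:
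\be
\sum_{c\in\K}\sigma^N_c\delta_c(u)+\sum_{c\in\St}\sigma^T_c\cdot w_c(u)=0\quad\text{for all }u.
\label{eq:ss}
\ee
Its \emph{tangential support} is the set of pairs with $\sigma^T_c\ne0$. By Eq.~\eqref{eq:ss}, the quantity
\be
J_\sigma=\sum_c\left(\sigma^N_ch_c+\sigma^T_c\cdot s_c\right)
\label{eq:J1}
\ee
can also be written
\be
J_\sigma=-\sum_c\left(\sigma^N_cg_c+\sigma^T_c\cdot p_c\right).
\label{eq:J2}
\ee
The first form shows that $J_\sigma$ is small at low pressure if the contacts of $\K$ are closed. The second shows that $J_\sigma$ is conserved while the tangential support stays frozen.

For each $(\K,\St)$ with dependent constraints, we fix one self-stress once and for all. If the forms $\delta_c$, $c\in\K$, are already dependent, we choose $\sigma^T=0$ and $\sum\sigma^N_cg_c\ne0$, which (H1) allows. Otherwise we choose any self-stress, and it necessarily has $\sigma^T\neq0$. This defines a finite list $\Sigma$, independent of $\mu$ and of the history.

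\medskip\noindent\textbf{Lemma.} \emph{Assume (H1), and (H2) up to step $j$. Almost surely, $J_\sigma\ne0$ at step $j$ for every $\sigma\in\Sigma$ whose tangential support is closed at that step.}

\medskip\noindent\emph{Proof.} If $\sigma^T=0$, this follows from Eq.~\eqref{eq:J2} and the choice of $\sigma$.

Let $\sigma^T\ne0$. No contact exists at step 0, so each contact of the tangential support has been reset at least once, and has been frozen since its last reset. Let $i\le j$ be the last step at which one of them was reset. They are all closed at step $i$, and $J_\sigma$ has not changed since then.

It therefore suffices to prove the following claim for each step $i$. Fix the previous state, with $h_c^-\ne0$ for all $c$. Call $u=u^i$ exceptional if some $h_c$ vanishes, or if the following three conditions hold together: the tangential support is closed, one of its contacts is reset, and $J_\sigma=0$. The claim is that $u^i$ is almost surely not exceptional. This also propagates the condition $h_c^-\neq0$ from each step to the next.

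We show first that exceptional $u$ form a null set. The map $u\mapsto(h_c,w_c)$ is affine and onto. Hence the sets $h_c=0$, $h_c=h_c^-$ and $|\tilde s_c|=mh_c>0$ are null. Their complement is open. On each of its countably many components, every contact has a fixed status and
$$
J_\sigma=\sum_c\varphi_c(h_c,w_c),\qquad \varphi_c=\sigma_c^Nh_c+\sigma_c^T\cdot s_c,
$$
is real analytic.

Suppose that $J_\sigma$ vanishes on a set of positive measure in a component where a contact $c$ with $\sigma_c^T\neq0$ is reset. It then vanishes on the whole component. Differentiate once with respect to the translation of each of the two beads of $c$. Only $\varphi_c$ depends on both, and it does so through their difference. The mixed derivative is thus minus the Hessian of $\varphi_c$. It follows that $\varphi_c$ is affine on an open subset of $\mathbb R^3$. This is impossible in both cases of reset.

(i) If $c$ slides, then $\varphi_c=\sigma_c^Nh+mh\,\sigma_c^T\cdot\tilde s/|\tilde s|$. At fixed $h$, $\tilde s$ is an invertible affine function of $w$. The function $\sigma_c^T\cdot\tilde s/|\tilde s|$ is analytic, bounded and nonconstant on the punctured plane, which is connected. It is therefore affine on no open set.

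(ii) If $c$ sticks and $h>h^-_+$, Eq.~\eqref{eq:B} gives $\partial_h\partial_w\varphi_c=B'(h)\,\sigma_c^T$. The analytic function $B$ tends to $2/3$ at infinity. As $h\downarrow h^-_+$, it tends to 1 if $h^->0$, and to 0 if $h^-<0$. So $B'$ vanishes on no interval.

The exceptional set is thus null, which proves the claim under the first form of (H2).

For the second form, identify configurations that differ by a uniform translation. Configurations and loads then both span $6n$ dimensions. The exceptional set is semialgebraic and null, so its dimension is less than $6n$. The load balanced by the contact forces is a semialgebraic function of $u$, and such a function cannot raise the dimension of a set~\cite{BCR}. The loads that admit an exceptional equilibrium therefore form a null set. \qed

\subsection{Evolution of the coordination number}\label{sec:z}

\noindent\textbf{Theorem 1.} \emph{Assume (H1), and (H2) up to step $j$. Almost surely there is a pressure $P^*_j>0$, determined by the state at step $j$, with the following property for any continuation of the history.}

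\emph{Let $k>j$ be a step with $P_k<P_j^*$. Let $\K$ be any nonempty set of contacts closed at step $k$, and let $\St\subset\K$ consist of contacts frozen in all steps $j+1,\dots,k$. Then the constraints of $(\K,\St)$ are independent. With $x=1-|\St|/|\K|$, the coordination number of $\K$ satisfies}
\be
z^*\le\frac{12}{3-2x}. \label{eq:main}
\ee

\noindent\emph{Proof.} Set $\|\sigma\|^3=\sum_c(|\sigma_c^N|+m|\sigma_c^T|)^3$, and define
\be
P_j^*=\frac{aE_0}{3\Omega}\,\min_\sigma\left(\frac{|J_\sigma^j|}{\|\sigma\|}\right)^{3/2}.
\label{eq:Pstar}
\ee
Here $J^j_\sigma$ is the value at step $j$, and the minimum runs over the $\sigma\in\Sigma$ whose tangential support is closed at that step. By the Lemma, $P_j^*>0$ almost surely.

Suppose that the constraints of $(\K,\St)$ are dependent, and let $\sigma$ be their self-stress in $\Sigma$. Its tangential support lies in $\St$, so it is closed at step $j$ and $J_\sigma^k=J_\sigma^j$. Equations~\eqref{eq:J1} and~\eqref{eq:cou}, H\"older's inequality and Eq.~\eqref{eq:P} give
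$$
|J^j_\sigma|\le\|\sigma\|\Big(\sum_{c\in\K}h_c^{3/2}\Big)^{2/3}
\le\|\sigma\|\left(\frac{3\Omega P_k}{aE_0}\right)^{2/3}.
$$
Hence $P_k\ge P_j^*$, a contradiction.

The $|\K|+2|\St|$ constraints are thus independent. They involve $6n^*+3$ variables and vanish on the three uniform translations. Therefore $|\K|+2|\St|\le6n^*$, which is Eq.~\eqref{eq:main}. \qed

\medskip
Neither the initial coordination number nor the peak pressure enters Eq.~\eqref{eq:main}. A network with $z^*=6$ can reach low pressures intact only if at least half of its contacts are reset. Since $j$ is arbitrary, such resets must go on as long as $P$ decreases toward zero.

When the force network settles, $x$ can be read from the final state alone.

\medskip\noindent\textbf{Corollary.} \emph{Let $0<\mu\le\infty$, and assume (H1) and (H2). Consider histories in which $P_{k+1}\le\lambda P_k$ for some $\lambda<1$ and all large $k$, and in which the forces divided by $P_k$ converge. Define the backbone as the set of contacts with a nonzero limiting normal force. Let $x$ be the fraction of them whose limiting force lies on the Coulomb cone. Then Eq.~\eqref{eq:main} holds almost surely. In particular, $z^*\le4$ if $\mu=\infty$.}

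\medskip\noindent\emph{Proof.} Let $\K$ be the backbone, and $\St$ its contacts whose limiting force is strictly inside the cone. For $c\in\K$, the ratio of successive normal forces is at most $\lambda+o(1)$, so $h_c$ eventually decreases at every step. A contact of $\St$ eventually stops sliding, because sliding leaves $|T|=\mu N$. All of $\St$ is thus frozen beyond some step $j$, and Theorem 1 applies for large $k$.

If $\mu=\infty$, the Lemma holds with case (ii) alone. The ratio $|s_c|/h_c=2|T_c|/(3\alpha_TN_c)$ converges on $\St$, and an upper bound on it replaces $m$ in the proof of Theorem 1. \qed

\medskip\noindent\textbf{Two dimensions.} \emph{For planar packings, and for all $\mu$ outside a finite set depending on the geometry, Theorem 1 and the Corollary hold with $z^*(2-x)\le6$. With $n_m=xz^*/2$, this reads}
\be
z^*\le3+n_m. \label{eq:2d}
\ee

\noindent\emph{Proof.} Now $w_c$ is a scalar, and independence gives $|\K|+|\St|\le3n^*$. Only case (i) of the Lemma needs a new argument, since $s_c=\pm mh_c$ is affine.

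Consider a component on which the reset contacts of the tangential support form a nonempty set $\mathcal U$ and all slide. By Eq.~\eqref{eq:J2}, $J_\sigma$ is affine there, with linear part
$$
m\sum_{c\in\mathcal U}\pm\sigma_c^T\delta_c-\sum_{c\in\mathcal U}\sigma_c^Tw_c .
$$
The first sum is a nonzero form, because $\sigma^T\ne0$ was chosen only when the $\delta_c$, $c\in\K$, are independent. The linear part thus vanishes for at most one value of $m$. There are finitely many choices of $\sigma$, $\mathcal U$ and signs, and we exclude the corresponding values of $\mu$. \qed

\medskip
Inequality~\eqref{eq:2d} is the reverse of~\eqref{eq:shu}. Wherever the static count~\eqref{eq:shu} applies, the limit states of the Corollary lie exactly on the generalized isostaticity line. In three dimensions, sliding frees two kinematic constraints but removes only one force unknown. The static count $z^*\ge12/(3-x)$ and Eq.~\eqref{eq:main} then delimit an interval, which shrinks to $z^*=4$ at $x=0$.

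\subsection{Large samples}\label{sec:large}

The threshold~\eqref{eq:Pstar} eliminates the very last redundant constraint, and it may be extremely small for large $n$. If a small fraction of redundant constraints is tolerated, the threshold can be made independent of $n$. This requires a quantitative assumption on the disorder, in place of (H1) and (H2).

Let $q\in\mathbb R^{3L}$ collect the gaps and offsets at step $j$. Assume that there is a length $\ell$ such that the orthogonal projection of $q$ on any $r$-dimensional space of self-stresses has a density at most $\ell^{-r}$. This holds, for example, if $q$ contains an independent Gaussian part with standard deviation $\ell/\sqrt{2\pi}$ on each coordinate.

\medskip\noindent\textbf{Proposition.} \emph{Let $\bar h=[3\Omega P/(aE_0L)]^{2/3}$ and $C=2e(1+\sqrt2\,m)$. The probability that, at some later step with $P_k\le P$, sets $(\K,\St)$ as in Theorem 1 carry $r\geq1$ independent self-stresses is at most}
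\be
24^L\left(\frac{CL\bar h}{r\ell}\right)^r. \label{eq:prob}
\ee

\noindent\emph{Proof.} There are $3^L$ choices of $(\K,\St)$. For each of them, fix an $r$-dimensional space of its self-stresses, if there is one, and let $\Pi$ be the projection on that space.

Let $d$ be the vector with entries $h_c$ on $\K$ and $s_c$ on $\St$ at step $k$, and zero elsewhere. Equations~\eqref{eq:J1} and~\eqref{eq:J2} give $\Pi q=-\Pi d$. By Eqs.~\eqref{eq:cou} and~\eqref{eq:P} and H\"older's inequality, $\|d\|_1\le R=(1+\sqrt2\,m)L\bar h$.

So $\Pi q$ lies in the projection of a cross-polytope of radius $R$. By Carath\'eodory's theorem applied to its boundary, this projection is covered by simplices spanned by the origin and $r$ projected vertices. At most $2^r\binom{3L}{r}\le2^r8^L$ of them have nonzero volume. Each volume is at most $R^r/r!\le(eR/r)^r$. Multiplying by $\ell^{-r}$ and by $3^L$ gives~\eqref{eq:prob}. \qed

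\medskip
Take $r=\eta L$. The bound is exponentially small in $L$ as soon as $\bar h/\ell<24^{-1/\eta}\eta/C$, a condition that does not involve the sample size. Outside this rare event, $z^*(3-2x)\le12+2\eta L/n^*$. Under this assumption, Eq.~\eqref{eq:main} therefore survives when $n\to\infty$ is taken before $P\to0$.

\subsection{Evolution of the solid fraction}\label{sec:phi}

We now consider packings of type A, and return to the continuous law~\eqref{eq:law} with exact equilibrium and no randomness. At $u=0$ the beads just touch along a network $\K_0$. On this network, purely normal forces $f_c>0$ balance a unit pressure. Friction then acts while $P$ rises monotonically from 0 to $P_m$ and returns monotonically to 0. The evolution starts continuously from $u=0$, and is assumed absolutely continuous while $P>0$.

The stored elastic energy is
$$
W=\sum_c\left[\tfrac25N_ch_c+\tfrac12K_T|s_c|^2\right].
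$$
We write $W=\Omega\Lambda P/\kappa$. In the notation of Ref.~\cite{AR2},
\be
\Lambda=\frac65\left(\frac{3\pi}{z\Phi}\right)^{2/3}\tilde Z(5/3), \label{eq:Lam}
\ee
where $z$ counts contacts per bead, rattlers included, and $\tilde Z(5/3)$ is the normalized force moment
$$
\tilde Z(5/3)=\frac{\big\langle N^{5/3}[1+5|T|^2/(6\alpha_TN^2)]\big\rangle}{\langle N\rangle^{5/3}}.
$$
Arrows will distinguish loading from unloading.

\medskip\noindent\textbf{Theorem 2.} \emph{The strain $\epsilon$ has a limit $\epsilon_\res$ at the end of the cycle, and}
\be
-\frac32\int_0^{1/\kappa(P_m)}(\Lambda_\downarrow-\Lambda_\uparrow)\,d(\kappa^{-1})\le\epsilon_\res\le0 .
\label{eq:sand}
\ee
\emph{Moreover,}
\be
\epsilon_\res=-\frac3a\,\lim_{P\to0}\frac{\sum_{\K_0}f_c\,(-h_c)_+}{\sum_{\K_0}f_c}.
\label{eq:gap}
\ee
\emph{The density is thus restored if and only if all the gaps of $\K_0$ tend to zero.}

\medskip\noindent\emph{Proof.} Apply Eqs.~\eqref{eq:vw} and~\eqref{eq:P} to the forces $f_c$, taking the actual displacement for $u'$. Since $g_c=0$ on $\K_0$, at all times
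\be
\epsilon=\frac3a\,\frac{\sum_{\K_0}f_ch_c}{\sum_{\K_0}f_c}. \label{eq:eps}
\ee
By Eq.~\eqref{eq:P}, positive overlaps are $O(P^{2/3})$. Hence $\epsilon$ is bounded above, and $W=O(P^{5/3})$.

For a sticking contact, Eq.~\eqref{eq:law} gives, for either sign of $dh$,
$$
T\cdot dw-d\left(\tfrac12K_T|s|^2\right)=\tfrac12|s|^2\,|dK_T|\ge0 .
$$
Sliding adds the nonnegative work of friction. Therefore $P\Omega\,d\epsilon=dW+dD$, with $dD\ge0$.

Divide by $P$, and use $dW/P=d(W/P)+W\,dP/P^2$. The term $W/P$ vanishes at both ends of the cycle, and $W/P^2$ is integrable. Integration over the cycle yields
\be
\Omega\,\epsilon_\res=\int\frac{dD}{P}-\int_0^{P_m}\frac{W_\downarrow-W_\uparrow}{P^2}\,dP .
\label{eq:id}
\ee
The first integral increases with time, and it is bounded because $\epsilon$ is bounded above. This proves that the limit exists.

Dropping that integral, and using $d(\kappa^{-1})=\frac23\kappa^{-1}dP/P$, gives the lower bound. The upper bound and Eq.~\eqref{eq:gap} follow from Eq.~\eqref{eq:eps}, since positive overlaps tend to zero. \qed

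\medskip
The sign of $\epsilon_\res$ was anticipated in Ref.~\cite{AR2}, where the ordinary energy balance of the cycle was also checked. The weight $1/P$ in Eq.~\eqref{eq:id} is what controls its magnitude.

A lower $z$ on unloading raises $\Lambda$, but Eq.~\eqref{eq:sand} integrates that excess against $\kappa^{-1}\propto P^{2/3}$. If the excess is at most $\Delta\Lambda$ and is confined to $P<P_1$, then $|\epsilon_\res|\le\frac32\Delta\Lambda/\kappa(P_1)$, however large $P_m$ may be. For glass beads, $\Delta\Lambda=1$ below 100~kPa gives less than $2\times10^{-4}$. A large loss of contacts at low pressure is thus necessarily almost invisible in the density.

\subsection{Can a whole cycle be computed?}\label{sec:ex}

Regular arrays of Hertz--Mindlin spheres have long served as solvable models~\cite{DM}. We use two in which weakly loaded contacts coexist with a network that can bear the pressure alone, thanks to friction.

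Both consist of vertical columns of touching beads. In the first, the columns stand on a square lattice, and adjacent columns are shifted by $a/2$. This is the body-centered tetragonal (bct) packing. In the second, they stand on a kagome lattice, whose three sublattices are shifted by $0$, $a/3$ and $2a/3$.

Each bead has two axial contacts, and $z_\ell$ lateral ones at an angle $\theta$ to the vertical. Adjacent columns are a distance $a\sin\theta$ apart. For the bct packing, $z_\ell=8$ and $\cos\theta=1/2$. For the kagome packing, $z_\ell=4$ and $\cos\theta=1/3$. All other gaps exceed $0.15a$.

Consider homogeneous strains, $\epsilon_z$ vertically and $\epsilon_r$ horizontally, without rotations. Lateral contacts come in pairs exchanged by a half-turn about the column axis. Horizontal forces and torques cancel within each pair, and vertical forces cancel between upper and lower neighbors. Every bead is therefore in equilibrium, and the stress is axisymmetric.

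Set $t=\cot\theta$ and $\beta=1-3\cos^2\theta>0$. The axial overlap is $H=a\epsilon_z$, and axial contacts have no tangential displacement. The lateral overlap is $h=a(\epsilon_r\sin^2\theta+\epsilon_z\cos^2\theta)$. The lateral tangential displacement lies in the vertical plane of the contact. One finds
\be
w=t(h-H),\qquad \epsilon=\frac{2h+\beta H}{a\sin^2\theta}. \label{eq:kin}
\ee

Let $v$ be the volume per bead, and $N_a$ the axial force. Equation~\eqref{eq:vw} reads $Pv\,d\epsilon=\frac12z_\ell(N\,dh+T\,dw)+N_a\,dH$. With $y=H/h$ and $\rho=T/N$, it gives
\begin{align}
P&=\frac{z_\ell\,a\sin^2\theta}{4v}\,E_0h^{3/2}(1+t\rho), \label{eq:Pex}\\
y_+^{3/2}&=\gamma(\rho+\mu_c), \label{eq:y}
\end{align}
where
\be
\gamma=\tfrac34z_\ell\sin\theta\cos\theta,\qquad \mu_c=\frac{\beta}{3\sin\theta\cos\theta}.
\ee
For $\rho=0$ one has $N_a/N=\gamma\mu_c$, equal to $1/2$ (bct) or $2/3$ (kagome). Both packings thus start from a frictionless equilibrium, as type A samples do. Since $0<\gamma\mu_c<1$, the equations
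\be
y_0^{3/2}=\gamma(\rho_0+\mu_c),\qquad \rho_0=\alpha_Tt(1-y_0) \label{eq:y0}
\ee
have a unique solution with $0<y_0<1$. Table~\ref{tab} shows that $\rho_0<\mu_c$.

\medskip\noindent\textbf{Theorem 3.} \emph{For $\mu>\rho_0$, the cycle $0\to P_m\to0$ admits a homogeneous solution with the following properties.}

\emph{(a) If $\mu>\mu_c$, no contact slides. All axial contacts open on unloading, at the pressure $P_1$ given by}
\be
\frac{P_1}{P_m}=\left[\frac{t(1-y_0)}{3t+2\mu_c/\alpha_T}\right]^{3/2}\frac{1-t\mu_c}{1+t\rho_0},
\label{eq:P1}
\ee
\emph{and they stay open. With $\epsilon_m$ the peak strain,}
\be
\frac{\epsilon_\res}{\epsilon_m}=-\frac{\beta(1-y_0)}{3(2+\beta y_0)}. \label{eq:epsres}
\ee

\emph{(b) If $\mu<\mu_c$, all contacts are kept and $\epsilon_\res=0$. The lateral contacts slide throughout the last stage of unloading.}

\medskip\noindent\emph{Proof.} On loading, keep $y=y_0$. Integration of $dT=K_T\,dw$ gives $\rho=\alpha_Tt(1-y_0)=\rho_0<\mu$, so Eq.~\eqref{eq:y} holds without sliding. Then $s=2w/3$. At the peak, where $h=h_m$, the offset is $p_m=t(1-y_0)h_m/3>0$.

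In any equilibrium state, Eq.~\eqref{eq:y} makes $\rho$ a nondecreasing function $\rho(y)$, equal to $-\mu_c$ for $y\le0$. Since $s=2\rho h/(3\alpha_T)$, the offset is
\be
p=h\,\psi(y),\qquad \psi(y)=t(1-y)-\frac{2\rho(y)}{3\alpha_T}. \label{eq:psi}
\ee
The function $\psi$ is continuous and strictly decreasing, and tends to $+\infty$ as $y\to-\infty$.

Now decrease $h$ from $h_m$ to 0, keeping $p=p_m$. By Eq.~\eqref{eq:psi}, $y$ decreases from $y_0$ to $-\infty$, and $\rho$ decreases from $\rho_0$ to $-\mu_c$. Because $1-t\mu_c=2/(3\sin^2\theta)>0$, the pressure~\eqref{eq:Pex} decreases monotonically to zero.

If $\mu>\mu_c$, the Coulomb limit is never reached. The axial contacts open at $y=0$, that is, at $h=p_m/\psi(0)$. Equation~\eqref{eq:Pex} then gives Eq.~\eqref{eq:P1}. As $h\to0$, one has $s\to0$ and $H\to-p_m/t$. Equation~\eqref{eq:kin} then gives Eq.~\eqref{eq:epsres}.

If $\mu<\mu_c$, $\rho$ reaches $-\mu$ at $y_1=[\gamma(\mu_c-\mu)]^{2/3}>0$. From there on, keep $y=y_1$. The offset $p=h\psi(y_1)$ decreases, so the slip has the sign of $T<0$, as Coulomb's law requires. Both $h$ and $H$ stay positive and tend to zero. \qed

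\begin{table}
\caption{The two solvable packings, for $\nu=0.3$. The last three rows apply when $\mu>\mu_c$.}
\label{tab}
\begin{tabular}{lcc}
\hline
 & bct & kagome\\
\hline
$\Phi$ & 0.698 & 0.510\\
$\mu_c$ & 0.192 & 0.707\\
$y_0$ & 0.812 & 0.804\\
$\rho_0$ & 0.089 & 0.057\\
$z^*$ before $\to$ after & $10\to8$ & $6\to4$\\
$P_1/P_m$ & $9.3\times10^{-3}$ & $2.9\times10^{-3}$\\
$\epsilon_\res/\epsilon_m$ & $-0.71\%$ & $-1.7\%$\\
\hline
\end{tabular}
\end{table}

\medskip
With the parameters of Ref.~\cite{AR2} ($\mu=0.3$, and $\kappa\simeq84$ at 100~MPa), the bct packing loses one fifth of its contacts when the pressure drops below about 0.9~MPa. Its solid fraction rises by 0.031 on loading, and ends $2.2\times10^{-4}$ below its initial value. This is the order of magnitude reported for random samples.

The kagome packing illustrates both ways of satisfying Eq.~\eqref{eq:main}. Above $\mu_c$ it ends with $z^*=4$ and $x=0$. Below $\mu_c$ it keeps $z^*=6$, with $x=2/3$. The perfect bct crystal ends with $z^*=8$ and $x=0$, which shows that Theorem 1 needs some genericity assumption.

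\section{Discussion}

The loss of contacts reported in Ref.~\cite{AR2} is an instance of a general constraint on decompression. Redundant sticking contacts hold residual stresses that a vanishing pressure cannot sustain. Contacts must therefore open, slide or be recompressed until Eq.~\eqref{eq:main} holds. This bound does not depend on how well coordinated the sample was, and in two dimensions it supplies the missing half of generalized isostaticity. The density is a poor witness of the process, because it measures only a weighted mean of the opened gaps, which Eq.~\eqref{eq:sand} bounds through the stored energy.

The solvable cycles also qualify the attribution of irreversibility to friction. In case (a) of Theorem 3 nothing slides, and the memory comes entirely from the offset $p=w/3$ left by rule~\eqref{eq:law}. In the exact theory of nonslipping elastic spheres~\cite{Wal}, a contact driven back along a straight path retraces its forces, and the same loading solution could be run backwards. The simplified tangential law is thus enough, by itself, to produce both the contact loss and the slight dilation. A related sensitivity to the tangential law is known for granular ratcheting~\cite{McN}. Our results do not tell how much of the effect in random packings has this origin.

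Several limits should be kept in mind. All results assume fixed contact normals. Theorem 1 concerns stepwise histories with some randomness, the Corollary assumes that the normalized forces converge, and the disorder assumption of Sec.~\ref{sec:large} is not derived from the dynamics. We have not examined the stability of the two crystals against inhomogeneous perturbations. Nor do we compute $x$ for a random packing at finite $\mu$, so the value $z^*\simeq4.8$ is not predicted. What Eq.~\eqref{eq:main} does predict is that such a backbone can persist to vanishing pressure only if at least a quarter of its contacts keep being reset.

Simulations could test this prediction by recording which contacts are reset during unloading. Repeating the cycles with the full Mindlin theory would separate the effect of sliding from that of the rescaling rule.

\begin{thebibliography}{99}
\bibitem{Wood} D. M. Wood, \emph{Soil Behaviour and Critical State Soil Mechanics} (Cambridge University Press, 1990).
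\bibitem{vH} M. van Hecke, J. Phys.: Condens. Matter \textbf{22}, 033101 (2010).
\bibitem{AR2} I. Agnolin and J.-N. Roux, Phys. Rev. E \textbf{76}, 061303 (2007); arXiv:0705.3197.
\bibitem{Kh} M. H. Khalili, J.-N. Roux, J.-M. Pereira, S. Brisard, and M. Bornert, Phys. Rev. E \textbf{95}, 032907 (2017).
\bibitem{Sa} K. Saitoh, V. Magnanimo, and S. Luding, Soft Matter \textbf{11}, 1253 (2015); see also arXiv:1507.04377.
\bibitem{Mou} C. F. Moukarzel, Phys. Rev. Lett. \textbf{81}, 1634 (1998).
\bibitem{Roux} J.-N. Roux, Phys. Rev. E \textbf{61}, 6802 (2000).
\bibitem{Sil} L. E. Silbert, D. Erta\c{s}, G. S. Grest, T. C. Halsey, and D. Levine, Phys. Rev. E \textbf{65}, 031304 (2002).
\bibitem{Bou} J.-P. Bouchaud, in \emph{Slow Relaxations and Nonequilibrium Dynamics in Condensed Matter}, Les Houches Session LXXVII (Springer, 2004).
\bibitem{Shu} K. Shundyak, M. van Hecke, and W. van Saarloos, Phys. Rev. E \textbf{75}, 010301(R) (2007).
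\bibitem{Hen} S. Henkes, M. van Hecke, and W. van Saarloos, EPL \textbf{90}, 14003 (2010).
\bibitem{ZM} H. P. Zhang and H. A. Makse, Phys. Rev. E \textbf{72}, 011301 (2005).
\bibitem{AR1} I. Agnolin and J.-N. Roux, Phys. Rev. E \textbf{76}, 061302 (2007).
\bibitem{Bar} J. R. Barber, \emph{Nominally static frictional contacts under periodic loading}, J. Strain Anal. Eng. Des. (2016).
\bibitem{Kuhn} M. R. Kuhn, Comput. Methods Appl. Mech. Eng. \textbf{444}, 118117 (2025).
\bibitem{EB} D. Elata and J. G. Berryman, Mech. Mater. \textbf{24}, 229 (1996).
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, 1998), Sec.~2.8.
\bibitem{DM} J. Duffy and R. D. Mindlin, J. Appl. Mech. \textbf{24}, 585 (1957).
\bibitem{Wal} K. Walton, J. Mech. Phys. Solids \textbf{35}, 213 (1987).
\bibitem{McN} S. McNamara, R. Garc\'{\i}a-Rojo, and H. J. Herrmann, Phys. Rev. E \textbf{77}, 031304 (2008).
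\end{thebibliography}

\end{document}
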